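# The elliptic Harnack inequality for Dirichlet forms with general jump measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kumagai and Wang characterized the elliptic Harnack inequality (EHI) for non-local Dirichlet forms whose jump kernel satisfies two-sided pointwise bounds. We remove these bounds. On a geodesic space satisfying their volume and capacity assumptions, EHI is equivalent to the Poincaré inequality together with a relative Kato condition on the jump measure. Nothing is assumed in advance about the jump measure, which may be singular. The same holds on non-geodesic spaces under an averaged tail bound. We also remove the Faber–Krahn and cutoff Sobolev inequalities from their sufficient conditions. Finally, we extend the Barlow–Murugan stability theorem to forms with jumps that satisfy a mild landing condition, with no doubling assumption on the reference measure.

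## 1. Results

### 1.1 Setting

Let $(M,d)$ be a complete, unbounded metric space that is doubling: every ball is covered by a bounded number of balls of half the radius. Let $\mu$ be a Radon measure with full support. Let $(\mathcal E,\mathcal F)$ be a regular Dirichlet form on $L^2(M,\mu)$ without killing part, with Hunt process $X$. For a Borel set $U$ put
$$\mathcal E_U(f,g)=\Gamma^c(f,g)(U)+\iint_{U\times U}(f(x)-f(y))(g(x)-g(y))\,J(dx,dy).$$
Here $\Gamma^c$ is the energy measure of the strongly local part, $J$ is the jump measure, and $\mathcal E=\mathcal E_M$. The paper [CKW] treats the case $\Gamma^c=0$.

Write $\mathcal F_b=\mathcal F\cap L^\infty$ and $\mathcal F'=\mathcal F_b+\mathbb R$, where constants have zero energy. We use quasi-continuous versions. Suprema, infima and pointwise relations are understood quasi-everywhere (q.e.). Let $\mathcal F(D)$ consist of the functions in $\mathcal F$ that vanish outside $D$, and put
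$$\operatorname{Cap}(K,D)=\inf\{\mathcal E(f):f\in\mathcal F(D),\ f\ge1\text{ on }K\}.$$
For $B=B(x,r)$ we write $AB=B(x,Ar)$.

A bounded Borel function $u$ on $M$ is *superharmonic* in an open set $D$ if:

- it agrees with an element of $\mathcal F_b$ on every open $U\Subset D$;
- $\mathcal E(u,g)\ge0$ for all $0\le g\in\mathcal F_b$ with compact support in $D$.

It is *harmonic* if $\pm u$ are superharmonic. This agrees with the probabilistic definition [CKW, Theorem 2.4]. As in [CKW, Theorems 2.8 and 3.1], we state all Harnack inequalities for bounded functions.

In the following conditions the constants are uniform over all balls.

- **EHI.** $\sup_{\delta B}u\le C\inf_{\delta B}u$ whenever $u\ge0$ on $M$ is harmonic in $B$.
- **EHR.** $\operatorname{osc}_{tB}u\le Ct^\gamma\sup_M|u|$ for $0<t\le1$ whenever $u$ is harmonic in $B$.
- **OSC.** $\operatorname{osc}_{\delta B}u\le1-\eta$ whenever $0\le u\le1$ on $M$ and $u$ is harmonic in $B$.
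- **(L).** $\mathbb P^y(X_{\tau_B}\in AB)\ge p$ for q.e. $y\in A^{-1}B$.

Here $\delta,\gamma,\eta,p\in(0,1)$, $A\ge2$, and $\tau_B$ is the exit time from $B$. The landing condition (L) holds for every diffusion. Each of EHI, EHR and the weak Harnack inequality $\mathrm{WEHI}(\phi)$ of [CKW] implies OSC. For the last of these, apply it to $u$ and $1-u$.

We assume throughout:

**(I)** If $g\in\mathcal F$ has bounded support and $\mathcal E(g)=0$, then $g=0$.

This follows from irreducibility, or from the Poincaré inequality below. It also follows from OSC, applied to the harmonic function $(n|g|)\wedge1$ on large balls.

A *gauge* is a function $c(B)=c(x,r)>0$ such that $c(x,r)\asymp c(y,s)$ whenever $d(x,y)\le r$ and $r/2\le s\le2r$. Given a gauge, consider the following conditions, in which $\theta>0$.

- **$\mathrm{Cap}_\le$.** $\operatorname{Cap}(B,2B)\le Cc(B)$.
- **$\mathrm{Cap}_\ge$.** For each $A\ge2$, $\operatorname{Cap}(B,AB)\ge c(B)/C_A$.
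- **(T).** $J(B(x,s)\times B(x,r)^c)\le C(s/r)^\theta c(x,s)$ for $0<2s\le r$.
- **(RK).** For $0<s\le r$ and every Borel set $F\subset B(x,2r)^c$,
$$\frac{J(B(x,s)\times F)}{c(x,s)}\le C\Big(\frac sr\Big)^\theta\,\frac{J(B(x,r)\times F)}{c(x,r)}.$$
- **(CP).** For some $A\ge2$, whenever $K_0,K_1\subset B$ and $f\in\mathcal F'$ equals $i$ on $K_i$,
$$\min_{i=0,1}\operatorname{Cap}(K_i,AB)\le C\,\mathcal E_{AB}(f).$$

By the *scaled setting* we mean that of [CKW]. The measure $\mu$ is volume doubling, and $\phi(x,r)>0$ satisfies, for some $0<\beta_1\le\beta_2$,
$$C^{-1}\Big(\frac Rr\Big)^{\beta_1}\le\frac{\phi(x,R)}{\phi(x,r)}\le C\Big(\frac Rr\Big)^{\beta_2}\quad(r\le R),\qquad \phi(y,r)\le C\phi(x,r)\quad(d(x,y)\le r).$$
The gauge is then $c(B)=\mu(B)/\phi(B)$. The Poincaré inequality **PI** says that, for some $\kappa\ge1$,
$$\inf_{a\in\mathbb R}\int_B(f-a)^2d\mu\le C\phi(B)\,\mathcal E_{\kappa B}(f),\qquad f\in\mathcal F_b.$$
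Since $\theta$ may always be decreased, we take $\theta\le\beta_1$ in this setting.

### 1.2 Previous results

Let $\mathrm J_\phi$ denote the two-sided kernel bound
$$J(x,y)\asymp\frac1{\mu(B(x,d(x,y)))\,\phi(x,d(x,y))},$$
and let $\mathrm J_{\phi,\le}$ be its upper half. Let FK, CSJ and $\mathrm E_\phi$ denote the Faber–Krahn inequality, the cutoff Sobolev inequality and the mean exit time estimate $\mathbb E^x\tau_{B(x,r)}\asymp\phi(x,r)$. The principal implications in the main theorem of [CKW], Theorem 1.11, are
$$\begin{aligned}
\mathrm J_{\phi,\le}+\mathrm{FK}+\mathrm{PI}+\mathrm{CSJ}&\Rightarrow\mathrm{WEHI}^+(\phi),\\
\mathrm{WEHI}(\phi)+\mathrm J_\phi+\mathrm{FK}+\mathrm{CSJ}&\Rightarrow\mathrm{EHI}(\phi),\\
\mathrm{EHI}+\mathrm E_\phi+\mathrm J_{\phi,\le}&\Rightarrow\mathrm{PI}.
\end{aligned}\tag{1.1}$$
Here $\mathrm{WEHI}^+(\phi)$ and $\mathrm{EHI}(\phi)$ are the weak and strong Harnack inequalities with a tail term. The characterizations of EHI in [CKW, Corollary 1.12 and Theorem 1.16] assume $\mathrm J_\phi$.

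The closest other results are the following.

- Under volume doubling and reverse doubling, Hu and Yu [HY] and A. Chen and Yu [CY] obtain the weak Harnack inequality from PI, a cutoff Sobolev or generalized capacity inequality, and the pointwise tail bound TJ: $J(x,B(x,r)^c)\le C/\phi(x,r)$. In [CY] the strong inequality follows if, in addition, a jump kernel exists and satisfies UJS:
$$J(x,y)\le \frac C{\mu(B(x,r))}\int_{B(x,r)}J(z,y)\,\mu(dz),\qquad r\le d(x,y)/2.$$
- Eriksson-Bique [E] replaced the cutoff Sobolev inequality by $\mathrm{Cap}_\le$ for local forms. Murugan [Mu] did so for jump forms satisfying $\mathrm J_\phi$.
- For diffusions, stability of EHI is due to Bass [Ba] and to Barlow and Murugan [BM]; see also [BCM].
- For symmetric stable Lévy processes, Bogdan and Sztonyk [BS] characterized EHI by a relative Kato condition, on which (RK) is modelled. Malmquist [Ma] gives criteria for isotropic unimodal Lévy processes.

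### 1.3 New results

For a measure $\nu$ define
$$[\nu]_r=\sup_{x\in M,\ 0<s\le r}\Big(\frac rs\Big)^\theta\frac{\nu(B(x,s))}{c(x,s)}.$$
Let $\Lambda$ be the large constant fixed in Section 5. If $B$ has radius $r$ and $u\ge0$ on $2\Lambda B$, put
$$\nu_u(dx)=1_{\Lambda B}(x)\int_y u_-(y)\,J(dx,dy),\qquad\mathcal T(u;B)=[\nu_u]_r.$$
This tail vanishes if $u\ge0$ on $M$.

**Theorem A.** *In the scaled setting the following hold.*

1. *$\mathrm{PI}+\mathrm{Cap}_\le+(\mathrm T)$ implies EHR. It also implies that, for some $\varepsilon>0$,*
$$\Big(\frac1{\mu(B)}\int_Bu^\varepsilon d\mu\Big)^{1/\varepsilon}\le C\big(\inf_Bu+\mathcal T(u;B)\big)$$
*whenever $u$ is non-negative and superharmonic in $2\Lambda B$.*
2. *$\mathrm{PI}+\mathrm{Cap}_\le+(\mathrm{RK})$ implies $\sup_Bu\le C(\inf_Bu+\mathcal T(u;B))$ whenever $u$ is non-negative and harmonic in $2\Lambda B$.*
3. *$\mathrm{OSC}+\mathrm{Cap}_\ge+(\mathrm T)$ implies PI.*
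4. *Assume $\mathrm{Cap}_\le$ and $\mathrm{Cap}_\ge$. If $M$ is geodesic, or if (T) holds, then*
$$\mathrm{EHI}\iff\mathrm{PI}+(\mathrm{RK}).$$

To compare this with (1.1), note the following.

- $\mathrm J_{\phi,\le}\Rightarrow\mathrm{TJ}\Rightarrow(\mathrm T)$, and each of $\mathrm J_\phi$ and UJS implies (RK). In all cases one may take $\theta=\beta_1$.
- $\mathrm J_{\phi,\le}+\mathrm{CSJ}$ implies $\mathrm{Cap}_\le$ [CKW, Lemma 2.5].
- Each of FK and $\mathrm E_\phi$ bounds the first Dirichlet eigenvalue of $B$ below by $1/(C\phi(B))$, and so implies $\mathrm{Cap}_\ge$.
- Under $\mathrm J_{\phi,\le}$, if $B=B(x_0,r)$ and $u\ge0$ on $B(x_0,R)$ with $R\ge2\Lambda r$, then $\mathcal T(u;B)\le C\phi(B)\mathrm{Tail}_\phi(u_-;x_0,R)$. This is the tail term of [CKW].

Thus parts 1–3 strengthen all three implications in (1.1). For Dirichlet forms on unbounded spaces they also strengthen the sufficient conditions of [HY, CY]. Part 4 identifies the exact condition on the jump measure.

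The next theorem needs neither volume doubling nor a scale function.

**Theorem B.**

1. *Let $c$ be a gauge satisfying $\mathrm{Cap}_\le$ and $\mathrm{Cap}_\ge$. Then*
$$\mathrm{EHI}+(\mathrm L)\iff\mathrm{EHI}+(\mathrm T)\iff(\mathrm{CP})+(\mathrm{RK}).$$
*If (T) holds, then also $\mathrm{OSC}\iff\mathrm{EHR}\iff(\mathrm{CP})$.*
2. *Let $M$ be geodesic, and put $c(B)=\operatorname{Cap}(B,2B)$. Then $\mathrm{EHI}+(\mathrm L)$ holds if and only if $c$ is a gauge and $\mathrm{Cap}_\ge$, (CP) and (RK) hold.*

Call a second such form on $\mathcal F$ a *bounded perturbation* of $\mathcal E$ if its local energy measures and its jump measure are comparable to those of $\mathcal E$. Such a perturbation changes capacities and the energies $\mathcal E_U$ by bounded factors. The two theorems therefore give:

**Corollary C.** *On a geodesic doubling space, $\mathrm{EHI}+(\mathrm L)$ is stable under bounded perturbations. Under the hypotheses of Theorem A(4), EHI itself is stable.*

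For $J=0$, the first assertion is the Barlow–Murugan theorem on these spaces. We do not settle the stability of EHI when (L) fails.

Section 8 also replaces CSJ by $\mathrm{Cap}_\le$ in the characterization of the parabolic Harnack inequality, one of the problems left open in [Mu]. Section 9 shows that the alternative "geodesic or (T)" cannot be omitted. It also shows that EHI does not imply EHR, as was suspected in [CKW].

**Methods and credit.** The localization in Proposition 3.2, and its use in Lemma 3.3, adapt the Whitney blending of [E, Mu]. Section 4 combines De Giorgi's iteration with Widman's hole filling, using medians in place of measures of level sets. Section 5 uses Moser's logarithmic estimate and a tail estimate in the manner of [DKP, CKW]. The chaining in Section 7 follows ideas in [BM].

## 2. Preliminaries

Constants $C$ depend only on the constants in the hypotheses. An *$s$-net* of a set is a maximal $s$-separated subset. The balls of radius $s$ about its points cover the set, and any fixed dilates of these balls have bounded overlap. Put
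$$\Gamma(f)(dx)=\Gamma^c(f)(dx)+\int_y(f(x)-f(y))^2J(dx,dy).$$

We use the following standard facts. See [FOT, CF] for (P1)–(P3) and [An] for (P4). Below, $D$ is bounded and open. By (I), the process killed on leaving $D$ is transient.

**(P1)** The measures $\Gamma^c(f)$ and the marginals of $J$ charge no polar set. The local part obeys the chain and Leibniz rules, and $\Gamma^c(f)$ charges no level set of $f$. Capacity is subadditive.

**(P2)** For bounded Borel $f$, the function $H_Df(x)=\mathbb E^xf(X_{\tau_D})$ is harmonic in $D$, and $H_D1=1$. If $f\in\mathcal F'$, then $f-H_Df\in\mathcal F(D)$ and $H_Df$ is $\mathcal E$-orthogonal to $\mathcal F(D)$. If $F$ has positive distance from $D$, then $1_DH_D1_F\in\mathcal F(D)$, and the Lévy system formula gives
$$\mathcal E(1_DH_D1_F,g)=2\iint_{D\times F}g(x)\,J(dx,dy)\qquad\text{for bounded }g\in\mathcal F(D).$$

**(P3)** For open $U\Subset D$, the minimizer for $\operatorname{Cap}(U,D)$ is $e_{U,D}(x)=\mathbb P^x(X\text{ hits }U\text{ before }\tau_D)$. For $w\in\mathcal F(D)$,
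$$\operatorname{Cap}(U,D)\inf_Uw\le\mathcal E(e_{U,D},w)\le\operatorname{Cap}(U,D)\sup_Uw.$$

**(P4)** If $\Phi$ is Lipschitz and $\Phi(0)=0$, then $f\mapsto\Phi\circ f$ is continuous on $\mathcal F$.

Write $\psi_B=e_{B,2B}$. By (P3), $\mathcal E(\psi_B,g)\ge0$ for $0\le g\in\mathcal F(2B)$. If $0\le g\in\mathcal F$ vanishes on $B$, then $\mathcal E(\psi_B,g)\le0$, because $(\psi_B-tg)_+$ is a competitor for every $t>0$. Also
$$2J(B\times(2B)^c)\le\mathcal E(\psi_B).\tag{2.1}$$
Applying (RK) with radius $r/2$ and $F=B(x,r)^c$, we obtain
$$(\mathrm{RK})+\mathrm{Cap}_\le\Rightarrow(\mathrm T).\tag{2.2}$$

For $s\le r$ we have $[\nu]_s\le(s/r)^\theta[\nu]_r$. A covering argument gives $[\nu]_{Ar}\le C_A[\nu]_r$. Define
$$j_r(dx)=\int_y1_{\{d(x,y)\ge r\}}J(dx,dy).$$
For $s\le r/4$ we have $j_r(B(x,s))\le J(B(x,s)\times B(x,r/2)^c)$. Hence
$$(\mathrm T)\ \Rightarrow\ [j_r]_r\le C\quad\text{for all }r>0.\tag{2.3}$$
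In the scaled setting, $[\mu|_B/\phi(B)]_r\le C$ when $B$ has radius $r$.

Finally, the Leibniz rule and the identity $(a-b)(p^2a-q^2b)=(pa-qb)^2-ab(p-q)^2$ give
$$\mathcal E_U(\psi v)=\mathcal E_U(v,\psi^2v)+\int_Uv^2d\Gamma^c(\psi)+\iint_{U\times U}v(x)v(y)(\psi(x)-\psi(y))^2J(dx,dy).\tag{2.4}$$

## 3. Medians

We say that **(MP)** holds if, for some $\kappa\ge1$, each $f\in\mathcal F\cap C_c(M)$ admits numbers $f_B\in[\inf_Bf,\sup_Bf]$ with the following property. For every monotone Lipschitz $\Phi:\mathbb R\to\mathbb R$,
$$c(B)\,|\Phi(f_B)-\Phi(f_{B'})|^2\le C\,\mathcal E_{\kappa B}(\Phi\circ f)\tag{3.1}$$
whenever $B=B(x,r)$, $B'=B(y,s)$, $s\ge r/2$ and $d(x,y)+s\le r$.

**Lemma 3.1.** *Each of the following implies (MP):*

- *(a) PI, in the scaled setting;*
- *(b) $(\mathrm{CP})+\mathrm{Cap}_\ge$;*
- *(c) $\mathrm{OSC}+(\mathrm T)+\mathrm{Cap}_\ge$.*

*Proof.* For (a), let $f_B$ be a $\mu$-median of $f$ on $B$. Then $\Phi(f_B)$ is a median of $\Phi\circ f$. Hence for every $a\in\mathbb R$,
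$$\mu(B)|\Phi(f_B)-a|^2\le2\int_B|\Phi\circ f-a|^2d\mu.$$
Apply this on $B$ and $B'$ with the same $a$, and use PI and volume doubling.

For (b), let $A$ be the constant in (CP). For (c), let $A=1/\delta$, where we may assume $\delta\le1/2$. In both cases define
$$f_B=\sup\big\{t:\operatorname{Cap}(B\cap\{f>t\},4AB)\ge\tfrac12\operatorname{Cap}(B,4AB)\big\}.$$
By subadditivity and $\mathrm{Cap}_\ge$, for each $\varepsilon>0$ both $B\cap\{f>f_B-\varepsilon\}$ and $B\cap\{f\le f_B+\varepsilon\}$ have capacity at least $c(B)/C$ in $4AB$.

Let $B,B'$ be as in (3.1), and put $D=AB$. Then $D\subset4AB\cap4AB'$. We may assume that $\Phi$ is non-decreasing. Suppose that $\Phi(f_B)<\Phi(f_{B'})$; the opposite case is symmetric. For small $\varepsilon$ set
$$h=\left(\frac{\Phi\circ f-\Phi(f_B+\varepsilon)}{\Phi(f_{B'}-\varepsilon)-\Phi(f_B+\varepsilon)}\right)_+\wedge1.$$
Then $h=i$ on sets $K_i\subset B$ with $\operatorname{Cap}(K_i,D)\ge c(B)/C$, for $i=0,1$. It suffices to prove $c(B)\le C\mathcal E_{\kappa B}(h)$ and let $\varepsilon\to0$. In case (b) this is (CP).

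In case (c), let $g=h-H_Dh\in\mathcal F(D)$. By OSC, $\operatorname{osc}_BH_Dh\le1-\eta$. So $|g|\ge\eta/2$ q.e. on $K_0$, or q.e. on $K_1$. Thus $c(B)\le C\mathcal E(g)$.

On the other hand, $\mathcal E(g)=\mathcal E(h,g)$ and $g$ vanishes outside $D$. The Cauchy–Schwarz inequality gives, for $\kappa\ge2A$,
$$\mathcal E(g)\le2\Gamma(h)(D)\le2\mathcal E_{\kappa B}(h)+2J(D\times(\kappa B)^c).$$
By (T), the last term is at most $C\kappa^{-\theta}c(B)$. It is absorbed when $\kappa$ is large. ∎

**Proposition 3.2.** *Assume (MP). There is $\lambda\ge5\kappa$ such that each $u\in\mathcal F'$ admits a family of numbers $(u_B)$ with the following properties. Let $\Phi$ be monotone and Lipschitz, put $v=\Phi\circ u$ and $v_B=\Phi(u_B)$, and let $B=B(x_0,r)$.*

*(a) If $A\ge2$, and $B'$ has centre in $AB$ and radius in $[r/A,Ar]$, then*
$$c(B)|v_{B'}-v_B|^2\le C_A\,\mathcal E_{2A\kappa B}(v).\tag{3.2}$$

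*(b) If $\nu$ charges no polar set, then*
$$\int_B|v-v_B|^2d\nu\le C[\nu]_r\,\mathcal E_{5\kappa B}(v).\tag{3.3}$$

*(c) If (T) and $\mathrm{Cap}_\le$ also hold, there is a bounded $g\in\mathcal F(3B)$ with*
$$g=v-v_B\ \text{ on }B,\qquad\mathcal E(g)\le C\,\mathcal E_{\lambda B}(v).\tag{3.4}$$

We call $(u_B)$ a *system of medians* of $u$. Note that $(\Phi(u_B))$ is then a system of medians of $\Phi\circ u$.

*Proof.* First let $u\in\mathcal F\cap C_c(M)$, with the numbers given by (MP).

(a) Join each of $B$ and $B'$ to the concentric ball of radius $Ar$, changing the radius by a factor of at most 2 at each step. Then pass to $2AB$. Apply (3.1) at each step.

(b) For $k\ge0$ choose a $2^{-k}r$-net of $B$, taking $\{x_0\}$ for $k=0$. Partition $B$ into Borel cells $Q_z\subset B(z,2^{-k}r)$ indexed by the net. Let $v_k$ equal $v_{B(z,2^{-k}r)}$ on $Q_z$. By (3.2) with $A=2$,
$$|v_{k+1}-v_k|^2\le C\,\frac{\mathcal E_{B(z,4\kappa2^{-k}r)}(v)}{c(z,2^{-k}r)}\quad\text{on }Q_z.$$
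By bounded overlap,
$$\|v_{k+1}-v_k\|_{L^2(B,\nu)}^2\le C2^{-k\theta}[\nu]_r\,\mathcal E_{5\kappa B}(v).$$
Now $v_0=v_B$, and $v_k\to v$ uniformly on $B$. Summing the norms gives (3.3).

(c) Subtract a constant so that $v_B=0$. Let $\zeta=1/(100\kappa)$ and $0<\varepsilon\le r$, and put
$$\rho(x)=\zeta\big(\varepsilon+(d(x,x_0)-r)_+\big).$$
This function is $\zeta$-Lipschitz. Choose a maximal family of points $x_i$ for which the balls $B(x_i,\rho_i/3)$ are disjoint, where $\rho_i=\rho(x_i)$. The balls $B_i=B(x_i,\rho_i)$ form a locally finite cover of $M$, and the balls $20\kappa B_i$ have bounded overlap.

Write $j\sim i$ if $2B_j$ meets $3B_i$. In that case $x_j\in6B_i$ and $\rho_j/\rho_i\in[1/2,2]$. For each $i$ there are boundedly many such $j$.

The functions $\chi_i=\psi_{B_i}\prod_{j<i}(1-\psi_{B_j})$ form a partition of unity with $\chi_i\in\mathcal F(2B_i)$. Only boundedly many factors matter in each product, so $\mathcal E(\chi_i)\le Cc(B_i)$. Define
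$$V=v1_{2B},\qquad a_i=v_{B_i}1_{\{x_i\in2B\}},\qquad g_\varepsilon=\sum_ia_i\chi_i.$$
The sum is finite, and $g_\varepsilon$ vanishes outside $\frac52B$. We claim that the numbers
$$e_i=c(B_i)\max_{j\sim i}|a_j-a_i|^2+\int_{B_i}|V-a_i|^2\,dj_{\rho_i/2}$$
satisfy
$$\sum_ie_i\le C\mathcal E_{\lambda B}(v).\tag{3.5}$$
There are three cases.

- If $6B_i\cap2B=\emptyset$, then $e_i=0$.
- If $6B_i\subset2B$, then $e_i\le C\mathcal E_{12\kappa B_i}(v)$ by (3.2), (3.3) and (2.3). These balls $12\kappa B_i$ lie in $3B$ and have bounded overlap.
- Otherwise $x_i\in3B$ and $\rho_i\asymp r$, so there are boundedly many such $i$. Since $v_B=0$, (3.2) gives $c(B)|v_{B_j}|^2\le C\mathcal E_{\lambda B}(v)$ for $j\sim i$, with $\lambda$ depending only on $\kappa$. Together with (3.3) and (2.3), this gives $e_i\le C\mathcal E_{\lambda B}(v)$.

This proves (3.5). On $3B_i$ we have $g_\varepsilon-a_i=\sum_{j\sim i}(a_j-a_i)\chi_j$. Therefore
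$$\mathcal E_{3B_i}(g_\varepsilon)+\int_{B_i}|g_\varepsilon-V|^2dj_{\rho_i/2}\le Ce_i.$$

Call a pair $(x,y)$ *long* if $d(x,y)\ge\max(\rho(x),\rho(y))$. Let $x\in B_i$. If the pair is not long, then $y\in3B_i$. If it is long, then $d(x,y)\ge\rho_i/2$. Writing $g_\varepsilon=(g_\varepsilon-V)+V$ on the long pairs, we obtain
$$\mathcal E(g_\varepsilon)\le C\sum_ie_i+3\iint_{\rm long}(V(x)-V(y))^2J(dx,dy).$$
Since $\rho\ge\zeta r$ outside $2B$, the last integral is at most
$$\mathcal E_{2B}(v)+2\int_{2B}v^2dj_{\zeta r}\le C\mathcal E_{\lambda B}(v),$$
again by (3.2), (3.3) and (2.3).

Thus $\mathcal E(g_\varepsilon)\le C\mathcal E_{\lambda B}(v)$ uniformly in $\varepsilon$. The functions $g_\varepsilon$ are uniformly bounded and converge to $v$ uniformly on $B$. A weak limit in $\mathcal F$ satisfies (3.4).

Finally, let $u\in\mathcal F_b$; adding a constant is harmless. Choose uniformly bounded $u_n\in\mathcal F\cap C_c(M)$ converging to $u$ in $\mathcal F$ and q.e. Let $(u_B)$ be a cluster point of the families $((u_n)_B)$ in the product topology. By (P4), $\mathcal E_U(\Phi\circ u_n)\to\mathcal E_U(\Phi\circ u)$ for every $U$.

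Each assertion involves at most two medians, and these converge along a subsequence. So (3.2) passes to the limit directly, (3.3) by Fatou's lemma, and (3.4) by weak compactness. ∎

We record two consequences. Taking $\nu=\mu|_B/\phi(B)$ in (3.3) gives
$$(\mathrm{MP})\Rightarrow\mathrm{PI}\quad\text{in the scaled setting}.\tag{3.6}$$
Next, if $v=i$ on $K_i\subset B$, then the function $g$ in (3.4) satisfies $|g|\ge1/2$ on $K_0$ or on $K_1$. Hence
$$(\mathrm{MP})+(\mathrm T)+\mathrm{Cap}_\le\Rightarrow(\mathrm{CP}).\tag{3.7}$$

**From here to the end of Section 5 we assume (MP), (T) and $\mathrm{Cap}_\le$.**

**Lemma 3.3.** *After enlarging $\lambda$, every $v\in\mathcal F'$ with a system of medians satisfies*
$$\int_{3B}v^2d\Gamma(\psi_B)\le C\big(\mathcal E_{\lambda B}(v)+c(B)v_B^2\big).$$

*Proof.* Let $r$ be the radius of $B$. Cover $3B$ by boundedly many balls $B'$ of radius $r/10$ centred in $3B$. For one of them, let $g\in\mathcal F(3B')$ be given by (3.4).

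If $3B'$ misses $B$, put $h=\psi_B$. Otherwise $3B'\subset2B$, and we put $h=1-\psi_B$. In both cases $0\le h\le1$ and $\mathcal E(h,g^2h)\le0$. By (2.4), $\mathcal E(gh)\le\mathcal E(g)$. The product rule then gives
$$\int g^2d\Gamma(\psi_B)\le2\mathcal E(gh)+2\mathcal E(g)\le4\mathcal E(g).$$
Consequently
$$\int_{B'}v^2d\Gamma(\psi_B)\le8\mathcal E(g)+2v_{B'}^2\mathcal E(\psi_B).$$
Sum over $B'$, and use (3.2), (3.4) and $\mathrm{Cap}_\le$. ∎

## 4. A growth lemma

**Lemma 4.1.** *For each $N$ there is $\sigma\in(0,1)$ with the following property. Let $B=B(x_0,r)$ and $\Omega=12B$. Let $u\in\mathcal F'$ have medians $(u_{B'})$, and let $\nu$ charge no polar set. Suppose that:*

1. *$u\le1$ on $\Omega$, and $[\nu]_r\le N$;*
2. *$\mathcal E_\Omega(u,g)\le\int g\,d\nu$ for every bounded $0\le g\in\mathcal F(4B)$ that vanishes on $\{u\le0\}$;*
3. *$u_{B(x,s)}\le0$ for all $x\in2B$ and $\sigma r\le s\le r$.*

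*Then $u\le1/2$ on $B$.*

*Proof.* Constants may depend on $N$. Write $B_t=B(x_0,t)$.

**Step 1: an energy inequality.** Let $v=(u-k)_+$ with $0\le k\le1$, and let $\psi\in\mathcal F(4B)$ satisfy $0\le\psi\le1$. We have $\mathcal E_\Omega(u\wedge k,\psi^2v)\ge0$, because the local part vanishes and the jump integrand is non-negative. Hence $\mathcal E_\Omega(v,\psi^2v)\le\int\psi^2v\,d\nu$, and (2.4) gives
$$\mathcal E_\Omega(\psi v)\le\int\psi^2v\,d\nu+\int_\Omega v^2d\Gamma^c(\psi)+\iint_{\Omega\times\Omega}v(x)v(y)(\psi(x)-\psi(y))^2J(dx,dy).\tag{4.1}$$
Since $v\le1$ on $\Omega$, the choice $\psi=\psi_{2B}$ yields
$$\mathcal E_{2B}(v)\le Cc(B).\tag{4.2}$$

**Step 2: hole filling.** Let $r\le t<t'=t+4\lambda\rho\le2r$, and suppose that $v_{B(x,\rho)}=0$ for all $x\in B_{t'}$. We claim that, for a fixed $q<1$,
$$\mathcal E_{B_t}(v)\le q\,\mathcal E_{B_{t'}}(v)+2(\nu+j_\rho)(B_{t'}\cap\{v>0\}).\tag{4.3}$$

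Let $(x_i)$ be a $\rho$-net of $B_{t+2\lambda\rho}$. Put $\psi_i=\psi_{B(x_i,\rho)}$ and $\psi=\max_i\psi_i$. Then $\psi=1$ on $B_{t+2\lambda\rho}$ and $\psi=0$ outside $B_{t'}$. In (4.1), the $\nu$-term and the pairs with $d(x,y)\ge\rho$ together contribute at most the last term of (4.3).

Let $I=\{i:d(x_i,x_0)\ge t+(2\lambda-3)\rho\}$. On the open set
$$O=\{x:d(x,x_0)>t+(2\lambda-1)\rho\}$$
we have $\psi=\max_{i\in I}\psi_i$. The set $O$ carries $\Gamma^c(\psi)$. It also contains both points of any pair with $d(x,y)<\rho$ and $\psi(x)\ne\psi(y)$. For such a pair,
$$(\psi(x)-\psi(y))^2\le\sum_{i\in I}(\psi_i(x)-\psi_i(y))^2,$$
and the $i$-th term vanishes unless $x,y\in B(x_i,3\rho)$.

By Lemma 3.3 and the vanishing of the medians, the remaining terms in (4.1) are therefore at most
$$\sum_{i\in I}\int_{B(x_i,3\rho)}v^2d\Gamma(\psi_i)\le C\sum_{i\in I}\mathcal E_{B(x_i,\lambda\rho)}(v)\le C_1\big(\mathcal E_{B_{t'}}(v)-\mathcal E_{B_t}(v)\big).$$
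The last step uses that these balls lie in $B_{t'}\setminus B_t$ and have bounded overlap. Since $\mathcal E_{B_t}(v)\le\mathcal E_\Omega(\psi v)$, we obtain (4.3) with $q=C_1/(1+C_1)$.

**Step 3: iteration.** Set
$$r_n=(1+2^{-n})r,\qquad k_n=\tfrac12(1-2^{-n}),\qquad\rho_n=\frac{4^{-n}r}{16\lambda},\qquad s_n=8^{-n/\theta}\rho_n,$$
and put $v_n=(u-k_n)_+$ and $Y_n=\mathcal E_{B_{r_n}}(v_n)/c(B)$. Consider the statement
$$(H_n)\qquad u_{B(x,s)}\le k_n\quad\text{for all }x\in B_{r_n}\text{ and }s_n\le s\le r.$$

Assume $(H_n)$. Apply (4.3) to $v_{n+1}$ with $\rho=\rho_n$, a total of $2^n$ times. This takes us from the radius $r_{n+1}$ to $t_n=r_n-2^{-n-2}r$, and gives
$$c(B)Y_{n+1}\le q^{2^n}c(B)Y_n+C(\nu+j_{\rho_n})(B_{t_n}\cap\{u>k_{n+1}\}).$$

To estimate the last term, cover $B_{t_n}$ by the balls of an $s_n$-net. The medians of $v_n$ on these balls vanish, and the $5\kappa$-dilates of the balls lie in $B_{r_n}$. Moreover $[\nu+j_{\rho_n}]_{s_n}\le C8^{-n}$ by (2.3), and $v_n\ge2^{-n-2}$ on $\{u>k_{n+1}\}$. By (3.3) and Chebyshev's inequality, the last term is at most $C4^n8^{-n}c(B)Y_n$. Hence
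$$Y_{n+1}\le C2^{-n}Y_n.$$
Together with (4.2), this shows that $(H_0),\dots,(H_{n-1})$ imply
$$Y_n\le C^{n+1}2^{-n(n-1)/2}.\tag{4.4}$$

Now assume $(H_0),\dots,(H_n)$, and let $x\in B_{r_{n+1}}$ and $s_{n+1}\le s\le s_n$. The ratio $A=s_n/s_{n+1}$ does not depend on $n$, and $B(x,2A\kappa s_n)\subset B_{r_n}$ for large $n$. Since $c$ is a gauge, $c(B)/c(x,s_n)\le C^{n+1}$. Applying (3.2) to $v_n$ on $B(x,s_n)$ gives
$$(u_{B(x,s)}-k_n)_+^2\le C^{n+1}Y_n.$$
By (4.4), the right side is at most $(k_{n+1}-k_n)^2$ once $n\ge n_0$, where $n_0$ depends only on $N$ and the structural constants. So $(H_{n+1})$ holds if $n\ge n_0$.

Take $\sigma=s_{n_0}/r$. Hypothesis 3 gives $(H_0),\dots,(H_{n_0})$, so $(H_n)$ holds for all $n$.

It follows that $v=(u-\frac12)_+$ satisfies $\mathcal E_B(v)=0$, and that $v_{B(x,s)}=0$ for $x\in B$ and $s\le r$. By (3.4) and (I), $v=0$ on every such ball with $B(x,\lambda s)\subset B$. Hence $v=0$ on $B$. ∎

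## 5. Harnack inequalities

Put $\Lambda=20\lambda$ and $B=B(x_0,r)$. Let $u$ be bounded on $M$, and non-negative and superharmonic in $2\Lambda B$. Choose an element of $\mathcal F'$ that agrees with $u$ on $\Lambda B$, and denote a system of its medians by $(u_{B'})$. The results of Sections 3 and 4 are applied through this representative.

Let $\mathcal T(u;B)<\ell<\infty$; there is nothing to prove if the tail is infinite. Put
$$w=u_++\ell,\qquad w_{B'}=(u_{B'})_++\ell.$$
For bounded $0\le g\in\mathcal F(\Lambda B)$,
$$\mathcal E(w,g)=\mathcal E(u,g)-2\int g\,d\nu_u\ge-2\int g\,d\nu_u,\tag{5.1}$$
with equality if $u$ is harmonic.

**Proposition 5.1.** *We have $w_B\le C\inf_Bw$. In the scaled setting we also have $\int_Bw^\varepsilon d\mu\le Cw_B^\varepsilon\mu(B)$ for some $\varepsilon>0$.*

*Proof.* For $a,b>0$,
$$(a-b)\Big(\frac{p^2}a-\frac{q^2}b\Big)=(p-q)^2-\Big(p\sqrt{b/a}-q\sqrt{a/b}\Big)^2,$$
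and $|\sqrt{b/a}-\sqrt{a/b}|\ge|\log(a/b)|$. With the chain rule for the local part, this gives
$$\mathcal E(w,\psi_U^2/w)\le\mathcal E(\psi_U)-\mathcal E_U(\log w)\tag{5.2}$$
for every ball $U$ of radius at most $\Lambda r$ with $2U\subset\Lambda B$. By (5.1),
$$\mathcal E_U(\log w)\le\mathcal E(\psi_U)+2\nu_u(2U)/\ell\le Cc(U).\tag{5.3}$$
Repeated use of (3.2) for $\log w$ now gives
$$|\log w_{B(x,s)}-\log w_B|\le C_2\big(1+\log(r/s)\big),\qquad x\in4B,\ 0<s\le r.\tag{5.4}$$

Take $N=2+2C$, with $C$ from (2.3), and let $\sigma$ be given by Lemma 4.1. Put $a=e^{-C_2}\sigma^{C_2}w_B$. We show that $w\ge a/2$ on $B$. This is clear if $a\le\ell$.

Otherwise let $u'=1-w/a$, so that $u'\le1$ on $M$. By (5.4), $u'$ satisfies hypothesis 3 of Lemma 4.1. For $\Omega$ and $g$ as in that lemma,
$$\mathcal E_\Omega(u',g)=\mathcal E(u',g)+2\iint_{4B\times\Omega^c}(u'(y)-u'(x))g(x)\,J(dx,dy)\le\int g\,d\Big(\frac2a\nu_u+2j_r\Big).$$
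The measure on the right has $[\,\cdot\,]_r\le N$. The lemma gives $w\ge a/2$ on $B$, which proves the first assertion.

For the second, cover $B$ by the balls of a $2^{-k}r$-net. On each ball apply (3.3) to $\log w$ with $\nu=\mu|_B/\phi(B)$. By (5.3), (5.4) and Chebyshev's inequality,
$$\mu\big(B\cap\{\log(w/w_B)>C_2(k+1)+1\}\big)\le C2^{-k\theta}\phi(B)\,\mathcal E_{2\lambda B}(\log w)\le C2^{-k\theta}\mu(B).$$
Summing over $k$ proves the assertion for small $\varepsilon$. ∎

**Corollary 5.2.** *EHR holds.*

*Proof.* Let $|u|\le1$ be harmonic in $B(x,R)$, and put $\omega(t)=\operatorname{osc}_{B(x,t)}u$. Let $A\ge2\Lambda$, $Ar\le R$ and $B=B(x,r)$.

The medians on $B$ of $u-\inf_{AB}u$ and $\sup_{AB}u-u$ add up to $\omega(Ar)$. Decompose $(AB)^c$ into the annuli $A^{k+1}B\setminus A^kB$. By (2.3), the tails of both functions are at most $C\sum_{k\ge1}A^{-k\theta}\omega(A^{k+1}r)$. Proposition 5.1 gives
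$$\omega(r)\le(1-\eta_0)\,\omega(Ar)+C\sum_{k\ge1}A^{-k\theta}\omega(A^{k+1}r),$$
where $\eta_0\in(0,1)$ and $C$ do not depend on $A$. Choose $A$ large, and then $\gamma>0$ small, so that
$$(1-\eta_0)A^\gamma+C\sum_{k\ge1}A^{-k\theta+(k+1)\gamma}\le1.$$
The bound $\omega(A^{-n}R)\le2A^{-n\gamma}$ is trivial for $n\le0$. It follows for all $n$ by induction. ∎

**Proposition 5.3.** *If (RK) holds and $u$ is harmonic in $2\Lambda B$, then $\sup_Bw\le Cw_B$.*

*Proof.* Let $B'=B(x,\rho)$ with $x\in2B$ and $\rho\le r$. Put
$$\Omega=12B',\qquad S=\sup_\Omega w\ge\ell,\qquad\pi(dz)=\int_{y\in\Omega^c}w(y)\,J(dz,dy).$$

We first bound $\pi$. Let $h=2S-w$ and $\psi=\psi_{6B'}$, so that $S\le h\le2S$ on $\Omega$. By the equality in (5.1),
$$\mathcal E(h,\psi^2h)=2\int\psi^2h\,d\nu_u\le CS^2c(B').$$
By (2.4) and $2\iint_{\Omega\times\Omega^c}\psi(z)^2J(dz,dy)\le\mathcal E(\psi)$,
$$\begin{aligned}
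\mathcal E(h,\psi^2h)&=\mathcal E_\Omega(h,\psi^2h)+2\iint_{\Omega\times\Omega^c}(w(y)-w(z))\,\psi(z)^2h(z)\,J(dz,dy)\\
&\ge2S\pi(6B')-6S^2\mathcal E(\psi).
\end{aligned}$$
Hence $\pi(6B')\le CSc(B')$.

Suppose that $s\le\rho$ and that $B(z,s)$ meets $4B'$. Then $B(z,\rho)\subset6B'$ and $B(z,2\rho)\subset\Omega$. Apply (RK) to the sets $F=\Omega^c\cap\{w>t\}$ and integrate in $t$. This gives
$$\frac{\pi(B(z,s))}{c(z,s)}\le C\Big(\frac s\rho\Big)^\theta\frac{\pi(6B')}{c(B')}.$$
Thus $[\pi|_{4B'}]_\rho\le CS$.

Now let $u'=2w/S-1$, so that $u'\le1$ on $\Omega$. For bounded $0\le g\in\mathcal F(4B')$ we have $\mathcal E(w,g)\le0$, and therefore
$$\mathcal E_\Omega(u',g)\le\frac4S\int g\,d\pi.$$
So hypotheses 1 and 2 of Lemma 4.1 hold on $B'$, with $N$ depending only on the structural constants. If hypothesis 3 also holds, then $w\le3S/4$ on $B'$. If it fails, then $w_{B(z,s)}>S/2$ for some $z\in2B'$ and $s\in[\sigma\rho,\rho]$. In either case, (5.4) gives
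$$\sup_{B'}w\le\tfrac34\sup_{12B'}w+C(r/\rho)^{C_2}w_B.$$

Put $m(t)=\sup_{B(x_0,t)}w$. Taking $\rho=(t'-t)/12$, we get
$$m(t)\le\tfrac34m(t')+C\Big(\frac r{t'-t}\Big)^{C_2}w_B,\qquad r\le t<t'\le2r.$$
Iterate along $t_n=(2-\xi^n)r$, where $\xi<1$ satisfies $\frac34\xi^{-C_2}<1$. Since $m$ is bounded, $m(r)\le Cw_B$. ∎

## 6. Necessity of the relative Kato condition

**Proposition 6.1.** *Assume EHI, $\mathrm{Cap}_\le$ and $\mathrm{Cap}_\ge$. Then (T), (L) and (RK) are equivalent.*

*Proof.* Let $\delta\le1/2$ be admissible in EHI. Fix $x$, $r$ and a Borel set $F\subset B(x,2r)^c$. For $t\le r$ put
$$B_t=B(x,t),\qquad h_t=H_{B_t}1_F,\qquad m(t)=\sup_{\delta B_t}h_t.$$
By the strong Markov property, $m$ is non-decreasing.

Let $e=e_{\delta B_t,B_t}$. By (P2), $\mathcal E(1_{B_t}h_t,e)$ lies between $2J(\delta B_t\times F)$ and $2J(B_t\times F)$. By (P3), EHI and the capacity bounds, it is comparable to $m(t)c(B_t)$. Hence
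$$C^{-1}\frac{J(\delta B_t\times F)}{c(B_t)}\le m(t)\le C\,\frac{J(B_t\times F)}{c(B_t)}.\tag{6.1}$$

If (T) holds, take $F=(AB_r)^c$ with $A\ge1/\delta$ large. Then $m(r)\le CA^{-\theta}\le1/2$, which gives (L).

Suppose that (L) holds. By decreasing $\delta$ or increasing $A$, we may assume $A=1/\delta$. Starting in $\delta B_{\delta^2t}$, the process then leaves $B_{\delta^2t}$ into $\delta B_t$ with probability at least $p$. By the strong Markov property and EHI,
$$h_t\ge h_{\delta^2t}+p\inf_{\delta B_t}h_t\ge h_{\delta^2t}+\frac pC\,m(t)\qquad\text{on }\delta B_{\delta^2t}.$$
Thus $m(\delta^2t)\le(1-p/C)m(t)$. It follows that $m(t)\le C(t/r)^\theta m(r)$ for some $\theta>0$.

For $s\le\delta r$, apply (6.1) at $t=s/\delta$ and at $t=r$ to obtain (RK). For $\delta r<s\le r$, (RK) follows from the gauge property.

Finally, (RK) implies (T) by (2.2). ∎

## 7. Geodesic spaces

In this section $M$ is geodesic, and EHI holds with $\delta\le1/2$.

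**Lemma 7.1.** *Let $B=B(x_0,r)$ and $B_1=B(x_1,t)$, where $\sigma r\le t\le r$. Suppose that $A_1\ge1$, that $A_1B_1\subset B$, and that*
$$\mathbb P^y(X_{\tau_{B_1}}\in A_1B_1)\ge p\quad\text{for q.e. }y\in\delta B_1.$$
*Then $e_{2A_1B_1,10B}\ge p/C_\sigma$ on $B$.*

*Proof.* Put $D=10B$, $\rho=\delta t/10$, $U_x=B(x,\rho)$ and $e_x=e_{U_x,D}$. For $x,y\in5B$ with $d(x,y)\ge t/2$, define
$$G(x,y)=\frac{\mathcal E(e_x,e_y)}{\operatorname{Cap}(U_x,D)\operatorname{Cap}(U_y,D)}=G(y,x).$$
The capacities are positive by (I). The function $e_y$ is harmonic in $B(x,2\rho/\delta)$. By EHI and (P3),
$$e_y\asymp G(x,y)\operatorname{Cap}(U_y,D)\quad\text{on }B(x,2\rho).\tag{7.1}$$
So $G$ changes by a bounded factor when one of its arguments moves a distance at most $\rho$ within the domain of $G$.

Fix $z$ with $d(z,x_0)=3r$. We claim that
$$C_\sigma^{-1}G(z,x_0)\le G(x,y)\le C_\sigma G(z,x_0)\qquad\text{if }x,y\in B,\ d(x,y)\ge t.\tag{7.2}$$
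By symmetry, assume that $d(x,z)\le d(y,z)$. Move $x$ to $z$ along a geodesic. Every point $x'$ of this geodesic lies in $5B$ and satisfies
$$d(x',y)\ge\max\{d(x,y)-d(x,x'),\ d(x,x')\}\ge t/2.$$
Then move $y$ to $x_0$ along a geodesic, which stays at distance at least $2r$ from $z$. The number of steps of length $\rho$ is bounded in terms of $\sigma$ and $\delta$. This proves (7.2).

Cover $A_1B_1\setminus B_1$ by at most $C_\sigma$ balls $U_y$ centred in that set. By hypothesis, the corresponding functions $e_y$ have sum at least $p$ on $U_{x_1}$. So one of them satisfies $\sup_{U_{x_1}}e_y\ge p/C_\sigma$.

By (7.1) and (7.2), this function satisfies $e_y\ge p/C_\sigma$ on $B\setminus B(y,t)$. Since $U_y\subset B(y,t)\subset2A_1B_1$, the lemma follows. ∎

**Proposition 7.2.** *In the scaled setting, $\mathrm{Cap}_\le$ and $\mathrm{Cap}_\ge$ imply (L).*

*Proof.* Given $B=B(x_0,r)$, choose a ball $W$ of radius $r/100$ whose centre is at distance $r/2$ from $x_0$. Let $\sigma<1/100$, and let $B_i=B(x_i,\sigma r)$ be the balls of a $\sigma r$-net of $W$. By bounded overlap, (2.1) and the lower scaling of $\phi$,
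$$\sum_iJ(B_i\times(4W)^c)\le Cc(W),\qquad\sum_ic(B_i)\ge C^{-1}\sigma^{-\beta_1}c(W).$$
Hence some $i$ satisfies $J(B_i\times(4W)^c)\le C\sigma^{\beta_1}c(B_i)$.

Fix $\sigma$ small. By (6.1), the process started in $\delta B_i$ leaves $B_i$ into $4W\subset B(x_i,r/20)$ with probability at least $1/2$. By Lemma 7.1, from q.e. point of $B$ it hits $B(x_i,r/10)$ before leaving $10B$, with probability bounded below.

The ball $B(x_i,r/10)$ is disjoint from $\frac14B$. On this event, therefore, the exit position from $\frac14B$ lies in $10B$. This gives (L) with $A=40$. ∎

**Proposition 7.3.** *If (L) holds, then $c(B)=\operatorname{Cap}(B,2B)$ is a gauge and satisfies $\mathrm{Cap}_\ge$.*

*Proof.* We may assume that the constant in (L) is $1/\delta$. Let $B=B(x_0,r)$, $y\in B$ and $0<\sigma\le1$. Apply Lemma 7.1 to the balls $2B$ and $B(y,\delta\sigma r/2)$, with $A_1=1/\delta$. This gives
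$$e_{B(y,\sigma r),20B}\ge p_\sigma>0\quad\text{on }B.\tag{7.3}$$
Hitting probabilities increase with the domain. So for every bounded open $D\supset20B$,
$$\operatorname{Cap}(B,D)\le p_\sigma^{-2}\operatorname{Cap}(B(y,\sigma r),D).\tag{7.4}$$

Next we show that, for every $A\ge2$,
$$\operatorname{Cap}(B,2B)\le C_A\operatorname{Cap}(B,AB).\tag{7.5}$$
Let $x\in B$ and $\rho=r/100$. Follow a geodesic from $x$ to $x_0$, and then one from $x_0$ to a point at distance $(A+1)r$. Choose successive points $z_0=x,\dots,z_n$ along the whole path, with spacing less than $\rho$ and $n\le C_A$.

Apply (7.3) to each ball $B(z_k,\rho)$, with $y=z_{k+1}$ and $\sigma=1/2$, and use the strong Markov property. From q.e. point of $B(x,\rho)$, with probability at least some $p_A'>0$, the process visits the balls $B(z_k,\rho)$ in order and stays in $B(z_k,r/5)$ during the $k$-th passage.

On this event the process first leaves $2B$ during a passage with $d(z_k,x_0)>9r/5$. It then leaves $AB$ without returning to $B$. Hence $e=e_{B,AB}$ satisfies $H_{2B}e\le1-p_A'$ on $B$.

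The function $g=e-H_{2B}e\in\mathcal F(2B)$ therefore satisfies $g\ge p_A'$ on $B$. By orthogonality, $\mathcal E(g)\le\mathcal E(e)$. This proves (7.5), which is $\mathrm{Cap}_\ge$.

Finally, let $B'=B(y,s)$ with $d(x_0,y)\le r$ and $r/2\le s\le2r$. By (7.4) and monotonicity, the capacities of $B$ and $B'$ in $80B$ are both comparable to $\operatorname{Cap}(4B,80B)$. By (7.5), they are comparable to $c(B)$ and $c(B')$ respectively. Also $c(B)>0$ by (I). So $c$ is a gauge. ∎

## 8. Proofs of the main results

**Proof of Theorem A.** Part 1 follows from Lemma 3.1(a), Proposition 5.1 and Corollary 5.2, on letting $\ell\downarrow\mathcal T(u;B)$. Part 2 follows in the same way, using also (2.2) and Proposition 5.3. Part 3 follows from Lemma 3.1(c) and (3.6).

In part 4, sufficiency is part 2. Conversely, assume EHI. If $M$ is geodesic, Proposition 7.2 gives (L). Under either alternative, Proposition 6.1 then gives both (RK) and (T). Part 3 gives PI. ∎

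**Proof of Theorem B.** (1) Under (T), OSC implies (CP) by Lemma 3.1(c) and (3.7). Next, (CP) implies EHR by Lemma 3.1(b) and Corollary 5.2. Finally, EHR implies OSC.

Combined with Proposition 6.1, this shows that
$$\mathrm{EHI}+(\mathrm L)\iff\mathrm{EHI}+(\mathrm T)\ \Longrightarrow\ (\mathrm{CP})+(\mathrm{RK}).$$
Conversely, (CP) and (RK) give (MP) and (T). Propositions 5.1 and 5.3 then give EHI.

(2) For this choice of $c$, $\mathrm{Cap}_\le$ is trivial. Combine part 1 with Proposition 7.3. ∎

**Corollary D.** *In the scaled setting, suppose that $\mathcal E$ is of pure jump type, that $\mu$ is also reverse doubling, and that $\phi=\phi(r)$ is continuous and strictly increasing. Then the parabolic Harnack inequality satisfies*
$$\mathrm{PHI}(\phi)\iff\mathrm J_{\phi,\le}+\mathrm{UJS}+\mathrm{PI}+\mathrm{Cap}_\le.$$

*Proof.* By [CKW2], restated as [CKW, Theorem 1.19], $\mathrm{PHI}(\phi)$ is equivalent to each of
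$$\mathrm J_{\phi,\le}+\mathrm{UJS}+\mathrm{PI}+\mathrm{CSJ}\qquad\text{and}\qquad\mathrm{EHR}+\mathrm E_\phi+\mathrm{UJS}.$$
The first gives the forward implication.

For the converse, EHR holds by Theorem A. Under doubling and reverse doubling, PI implies FK, and FK implies the upper bound in $\mathrm E_\phi$ [CKW1, CKW2]. It remains to prove the lower bound.

The function $u(x)=\mathbb E^x\tau_{2\Lambda B}$ is bounded, and $\mathcal E(u,g)=\int g\,d\mu$ for $g\in\mathcal F(2\Lambda B)$. By (5.2), for every $\ell>0$,
$$\int_B(u+\ell)^{-1}d\mu\le\mathcal E(\psi_B)\le C\mu(B)/\phi(B).$$
Jensen's inequality and Theorem A(1) give $\inf_Bu\ge\phi(B)/C$. Apply this to the balls with rational radii and centres in a countable dense set. This yields the lower bound in $\mathrm E_\phi$ outside one exceptional set. ∎

## 9. Two examples

**Example 9.1 (EHI without a jump kernel).** Let $n\ge2$ and $1<\alpha<2$, and let $m$ be surface measure on a hyperplane in $\mathbb R^n$. Let $a(x,y)$ be a symmetric Borel function bounded between two positive constants. Put
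$$J(dx,dy)=a(x,y)\left(\frac{dx\,dy}{|x-y|^{n+\alpha}}+\frac{m(dx)\,m(dy)}{|x-y|^{n+\alpha-2}}\right).$$
By the Sobolev trace theorem, the resulting form on $H^{\alpha/2}(\mathbb R^n)$ has energy comparable to that of the $\alpha$-stable process. Hence $\mathrm{Cap}_\le$ holds with $\phi(r)=r^\alpha$. The first term of $J$ gives PI.

For $s\le r/2$ and $F\subset B(x,2r)^c$, each of the two terms satisfies
$$J(B(x,s)\times F)\le C(s/r)^{n-1}J(B(x,r)\times F).$$
So (RK) holds with $\theta=\alpha-1$, and Theorem A gives EHI. The marginal of $J$ is not absolutely continuous, so none of $\mathrm J_{\phi,\le}$, TJ and UJS holds.

**Example 9.2 (EHI without EHR or PI).** Let $M=\mathbb Q_2$ with Haar measure, let $0<\alpha<1$, and put $\phi(r)=r^\alpha$. Write $Z=\{|x|\le1\}$ and $S_k=\{|x|=2^{-k}\}$ for $k\ge0$. Define a symmetric kernel by
$$J(x,y)=\begin{cases}|x-y|^{-1-\alpha},&x,y\notin Z,\text{ or }x,y\text{ in the same }S_k,\\0,&x\in S_k,\ y\in S_l,\ k\ne l,\\a(x,y)\,|x|^{-\alpha}|y|^{-1-\alpha},&x\in Z\setminus\{0\},\ y\notin Z.\end{cases}$$
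Here $a(x,y)=2$ if $|y|=2$ and $x\in S_k$ with $k$ even, and $a(x,y)=1$ otherwise. Close the form on the locally constant functions with compact support.

For every ball $D$ of radius $r$, direct integration gives
$$J(D\times D^c)\le Cr^{1-\alpha},\qquad\int_{D^c}J(x,y)\,dy\ge C^{-1}r^{-\alpha}\quad\text{for a.e. }x\in D.$$
The first bound gives $\mathrm{Cap}_\le$, with $1_D$ as cutoff. The second gives $\mathrm{Cap}_\ge$ and (I).

For every ball $D$ there are functions $b$ and $b'$ such that
$$b(x)b'(y)\le J(x,y)\le2b(x)b'(y)\quad\text{on }D\times D^c.$$
To check this, consider the cases $0\notin D$, $0\in D\subset Z$ and $D\supsetneq Z$. By the Lévy system formula, the exit distributions from any two starting points in $D$ are comparable within a factor of 4. Balls are compact and open, so every function harmonic in $D$ satisfies $u=H_Du$. Hence EHI holds.

However, the process started in $S_k$ leaves $S_k$ directly into $Z^c$, with law proportional to $a(x,y)|y|^{-1-\alpha}dy$. So $H_Z1_{\{|y|=2\}}$ takes one value on all even spheres and a different value on all odd spheres. It has no version continuous at $0$, and EHR fails.

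PI fails too, since $1_{S_k}$ has zero energy within $Z$. Thus the alternative "geodesic or (T)" in Theorem A(4) cannot be omitted.
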